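\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\A{\mathcal{A}}
\def\Y{\mathcal{Y}}
\def\LL{\mathcal{L}}
\def\Sg{\mathcal{S}}
\def\AC{\mathcal{AC}}
\def\G{\Gamma}
\def\CP{\mathbb{CP}^2}
\def\wt{\widetilde}
\def\ol{\overline}
\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vis}{Vis}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Algebraic concordance and the solvable filtration]{Algebraic Knot Concordance Groups which Compute the Solvable Filtration}
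\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C$ be the topological knot concordance group and let $\F_{(h)}$, $h\in\frac12\N_0$, be its Cochran-Orr-Teichner filtration. Powell used Poincar\'e chain complexes over metabelian groups to build a group $\AC_2$ which receives a homomorphism from $\C/\F_{(1.5)}$, with the aim of computing that quotient.

For every $h$ we construct an algebraic concordance group $\A_h$, from Poincar\'e chain complexes over solvable groups, and we prove that $\C/\F_{(h)}\to\A_h$ is an isomorphism. The new ingredient is a normal structure, which lifts a complex through the assembly map up to cobordism. In particular, a knot is $(n.5)$-solvable if and only if its chain complex bounds an algebraic homology circle, compatibly with the coefficient group and the normal structure.
\end{abstract}

\maketitle

\section{Introduction}

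All knots in this paper are oriented, and concordance is topological and locally flat. The concordance classes of knots in $S^3$ form an abelian group $\C$ under connected sum. Cochran, Orr and Teichner \cite{COT} filtered this group by the subgroups of $(h)$-solvable knots:
\[\C\supset\F_{(0)}\supset\F_{(0.5)}\supset\F_{(1)}\supset\F_{(1.5)}\supset\cdots.\]
Membership of $\F_{(h)}$ is defined by the existence of a suitable 4-manifold (Definition~\ref{def:solvable}). For $h=0.5$ the 4-manifold can be eliminated, since $\C/\F_{(0.5)}$ is Levine's algebraic concordance group $\AC_1$ \cite{Levine,COT}. We eliminate it at every level.

The closest earlier result is due to Powell \cite{Powell}. He attached to a knot the symmetric Poincar\'e chain complex of the universal metabelian cover of its exterior, and formed a group $\AC_2$ of such complexes modulo algebraic homology cobordism. His Theorem~1.1 provides homomorphisms $\C/\F_{(1.5)}\to\AC_2\to\AC_1$ and extracts the $(1.5)$-level obstructions of \cite{COT} from $\AC_2$. An extension to higher orders is outlined in the appendix of \cite{Thesis}. Powell's stated goal was to compute $\C/\F_{(1.5)}$, and he asked how far his homomorphism is from being an isomorphism. His theorem passes from geometry to algebra. We refine the algebra so that one can also pass back.

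\begin{theorem}\label{thm:main}
Let $h\in\frac12\N_0$ and $n=\lfloor h\rfloor$. There is an algebraically defined abelian group $\A_h$, generated by 3-dimensional Poincar\'e complexes with normal structure over solvable groups of derived length at most $n+1$, with the following properties.
\begin{enumerate}
\item Taking the chain complex of the $(n+1)$st derived cover of the knot exterior induces an isomorphism
\[\C/\F_{(h)}\xrightarrow{\ \cong\ }\A_h.\]
\item Every element of $\A_h$ is the class of a single generator, and a generator has class zero if and only if it has an algebraic $(h)$-solution. For $h=n.5$ such a solution is an algebraic homology circle.
\item For $h'\geq h$, the projection $\C/\F_{(h')}\to\C/\F_{(h)}$ corresponds to reducing the coefficient group modulo its $(n+1)$st derived subgroup.
\end{enumerate}
\end{theorem}

The relation with Powell's group is shown in the following diagram. The map to $\AC_2$ discards the additional structure on the chain complex of a knot.
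\[\xymatrix{
\cdots\ar@{->>}[r]&\C/\F_{(2)}\ar@{->>}[r]\ar[d]^{\cong}&\C/\F_{(1.5)}\ar@{->>}[rr]\ar[d]^{\cong}\ar[dr]&&\C/\F_{(0.5)}\ar[d]^{\cong}\\
\cdots\ar@{->>}[r]&\A_2\ar@{->>}[r]&\A_{1.5}\ar[r]&\AC_2\ar@{->>}[r]&\AC_1.}\]
Thus $\A_h$ is a complete, single stage obstruction group for $(h)$-solvability. For example, a knot which is trivial in $\A_{1.5}$ has vanishing Casson-Gordon obstructions, by \cite[Section~9]{COT}. Powell expected this property of $\AC_2$ but did not address it.

The additional structure has a simple origin. Duality on a manifold is assembled from duality on small pieces, while duality on an abstract chain complex need not be. We call a complex \emph{local} if it is assembled from integral Poincar\'e pairs over the classifying space of the coefficient group $G$. A \emph{normal structure} is an algebraic cobordism to a local complex. The amount of information added can be stated exactly. The cobordism group $\LL^4(G)$ of our closed 4-dimensional complexes contains $\Z\oplus H_4(G)$ as a summand, and the normal structures on a given complex form a torsor under the quotient (Proposition~\ref{prop:normal}). No locality is required of the complexes and solutions themselves.

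One step of the proof has a consequence of independent interest. Cha \cite[Definition~3.1]{Cha} introduced \emph{integral} solvability, in which the 4-manifold need not be spin.

\begin{corollary}\label{cor:integral}
A knot is integrally $(n.5)$-solvable if and only if it is $(n.5)$-solvable.
\end{corollary}

Several ingredients are due to others. The use of knot exterior complexes subject to a consistency condition is Powell's, as is the surgery argument of Section~\ref{sec:forward}. Visible structures are due to Weiss \cite{Weiss}, and local complexes and their assembly to Ranicki and Weiss \cite{RW,Blue}. Section~\ref{sec:realise} adapts Wall's realisation theorem \cite{Wall} and the handle subtraction arguments of stable 4-dimensional surgery (compare \cite{Kreck} and \cite[Chapter~11]{FQ}) to cobordisms which exist only algebraically. We use a theorem of Davis \cite{Davis} to return from homology spheres to $S^3$.

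Theorem~\ref{thm:main} identifies $\C/\F_{(h)}$ with a Witt-type group. It does not determine the abstract isomorphism type of this group, and it does not assert that $\A_{1.5}\to\AC_2$ is an isomorphism.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} reviews solvability and algebraic surgery. Section~\ref{sec:local} introduces local complexes and compares them with manifolds. The group $\A_h$ is defined in Section~\ref{sec:group}, and its generators are realised by knots in Section~\ref{sec:realise}. Sections~\ref{sec:forward} and~\ref{sec:backward} show that geometric and algebraic solvability are equivalent. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Fix $h\in\frac12\N_0$ and put $n=\lfloor h\rfloor$. For a group $G$ write $G_{[k]}=G/G^{(k)}$. Manifolds are compact and oriented. Equivariant intersection forms are denoted by $\lambda$. Two classes with different coefficient rings are paired over the smaller quotient.

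\subsection{Solvable knots}
For a knot $J$ in an integral homology sphere, let $X_J$ be its exterior and $M_J$ its zero framed surgery.

\begin{definition}\label{def:solvable}
A \emph{weak $(h)$-solution} for $J$ is a topological 4-manifold $W$ with $\partial W=M_J$ and $H_1(M_J;\Z)\xrightarrow{\cong}H_1(W;\Z)$, together with classes
\[x_1,\dots,x_k\in H_2(W;\Z\pi_{[\lceil h\rceil]}),\qquad y_1,\dots,y_k\in H_2(W;\Z\pi_{[n]}),\]
where $\pi=\pi_1(W)$. We require that $\lambda(x_i,x_j)=0$, that $\lambda(x_i,y_j)=\delta_{ij}$, and that the images of these classes form a basis of $H_2(W;\Z)$. It is an \emph{$(h)$-solution} if also $W$ is spin and $\lambda(y_i,y_j)=0$.
\qed\end{definition}

Weak solutions are Cha's integral solutions. The $(h)$-solutions are those of \cite{COT}: the self-intersection conditions there are automatic in a spin manifold, because $\lambda(x,x)=\mu(x)+\ol{\mu(x)}$ and $a\mapsto a+\ol a$ is injective on $\Z G/\langle g-g^{-1}\rangle$.

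Let $\widehat\C$ be the group of knots in homology spheres modulo topological homology concordance. The $(h)$-solvable knots form a subgroup $\widehat\F_{(h)}$, by the usual gluing of solutions to homology cobordisms and to each other along meridional solid tori.

\begin{theorem}[{\cite[Theorem~1.1]{Davis}}]\label{thm:davis}
The natural map $\C/\F_{(h)}\to\widehat\C/\widehat\F_{(h)}$ is an isomorphism.
\end{theorem}

Davis states this for integers $h$. For $h=n.5$, injectivity holds by definition and surjectivity follows from $\widehat\F_{(n+1)}\subset\widehat\F_{(n.5)}$.

\subsection{Poincar\'e pairs}
Let $E_G$ be Milnor's join. Its vertex set is $\N\times G$, and its simplices are the non-empty finite sets of vertices with distinct first coordinates, ordered by that coordinate. It is contractible and $G$ permutes its simplices freely. Hence $P=C_*(E_G)$ is a free resolution of $\Z$, natural in $G$.

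Let $\mathsf W$ be the standard free $\Z[\Z/2]$-resolution of $\Z$. For a bounded complex $C$ of finitely generated free $\Z G$-modules put
\[\Sym(C)=\Hom_{\Z[\Z/2]}(\mathsf W,C\otimes_\Z C),\qquad \Vis(C)=P\otimes_{\Z G}\Sym(C).\]
The groups $VQ^d(C)=H_d(\Vis(C))$ are the visible $Q$-groups of \cite{Weiss}. Augmenting $P$ turns $\varphi\in\Vis(C)_d$ into a symmetric chain $\{\varphi_s\in(C\otimes_{\Z G}C)_{d+s}\}$ in the sense of \cite{Ran}. We write $\ol\varphi_s$ for the induced chain on $\Z\otimes_{\Z G}C$. For the trivial group $\Vis\simeq\Sym$, and we use $\Sym$.

We write $H_*(C;A)=H_*(A\otimes_{\Z G}C)$ and $H_*(C)=H_*(C;\Z G)$. The complex $F[r]$ consists of a module $F$ in degree $r$. Subcomplexes are degreewise summands with free complements, as can always be arranged using mapping cylinders.

\begin{definition}\label{def:pair}
A \emph{$d$-dimensional Poincar\'e pair over $G$} consists of a complex $C$ as above, zero in negative degrees, a subcomplex $\partial C$, a $G$-invariant chain map $\eps\colon C\to\Z[0]$, and a chain $\varphi\in\Vis(C)_d$ whose boundary lies in $\Vis(\partial C)$. We require that $\varphi_0\colon(C/\partial C)^{d-*}\to C$ is a chain equivalence, and that
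\begin{equation}\label{eq:wu}
\ol\varphi_d(y,y)=\ol\varphi_0(\eps,y)\qquad\text{for all }y\in H^d(C,\partial C;\Z/2).
\end{equation}
The pair is \emph{closed} if $\partial C=0$.
\qed\end{definition}

For a manifold, \eqref{eq:wu} says that $Sq^0$ is the identity. In general the left hand side is linear in $y$, so by duality it defines a Wu class $v\in H^0(C;\Z/2)$, and \eqref{eq:wu} says that $v\equiv\eps$. Wu classes are natural and stable under suspension \cite[Part~I,~\S1]{Ran}, so $v$ restricts to the Wu class of the boundary and of any codimension zero piece. Thus \eqref{eq:wu} passes to boundaries and to such pieces. Conversely it holds for $C$ whenever $H_0(C)$ is generated by pieces of $C$ or $\partial C$ on which it holds.

If $Y$ and $Y'$ have the same boundary $S$, a \emph{cobordism} from $Y$ to $Y'$ is a Poincar\'e pair with boundary $-Y\cup_SY'$. We write $Y\sim Y'$ if one exists. This notation applies also to cobordisms themselves. We use the standard properties of algebraic gluing \cite[Part~I,~\S3]{Ran}. The union along a common face is a Poincar\'e pair, it is associative, and it respects $\sim$. Cylinders act as identities up to $\sim$, and $U\cup_{Y'}-U$ is cobordant to a cylinder. Closed $d$-dimensional complexes modulo cobordism form a group $\LL^d(G)$. A homomorphism $\rho\colon G\to\G$ induces a pair $\rho_*C=\Z\G\otimes_{\Z G}C$ over $\G$.

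\subsection{Algebraic surgery}
We use visible structures because of the following calculation, a special case of those in \cite{Weiss}. With symmetric structures, elements of order two in $G$ would contribute further terms.

\begin{lemma}\label{lem:Q}
Let $F=(\Z G)^k$.
\begin{enumerate}
\item Let $m<2r$. Then $VQ^m(F[r])=0$ if $m\not\equiv r\pmod 2$. Otherwise the diagonal entries of $\ol\varphi_{2r-m}$ give an isomorphism $VQ^m(F[r])\cong(\Z/2)^k$.
\item The map $\varphi\mapsto\varphi_0$ identifies $VQ^4(F[2])$ with the group of matrices $B+B^*+\Delta$, where $B\in M_k(\Z G)$ and $\Delta$ is a diagonal integer matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\mathsf W$ by the complete resolution gives groups $V\widehat Q^m$ and a long exact sequence
\[\cdots\to Q_m\to VQ^m\to V\widehat Q^m\to Q_{m-1}\to\cdots,\]
where the $Q_m$ are the quadratic $Q$-groups over $\Z G$. The Tate cohomology of $\Z/2$ acting on $F[r]\otimes_\Z F[r]$ is $F/2F$ in total degrees congruent to $r$ modulo $2$, generated by the squares of a $\Z$-basis, and is zero otherwise. Since $F/2F$ is free over $(\Z/2)[G]$, the group $V\widehat Q^m(F[r])$ is $(\Z/2)^k$ or $0$ accordingly. As $Q_m(F[r])=0$ for $m<2r$, this proves (1).

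For (2) we obtain $0\to Q_4\to VQ^4\to(\Z/2)^k\to0$. Here $Q_4$ is $M_k(\Z G)$ modulo the matrices $B-B^*$, and $B\mapsto B+B^*$ is injective on it. The generators of $(\Z/2)^k$ lift to the diagonal matrix units. These are independent over $\Z/2$ modulo the matrices $B+B^*$.
\end{proof}

We recall algebraic surgery in the form in which it will be used. It is \cite[Part~I,~Proposition~4.1]{Ran}, applied to the Thom complex $C/\partial C$. It holds equally for visible structures \cite{Weiss}, and indeed for any quadratic functor, by the surgery equivalence of \cite{Nine}.

\begin{proposition}\label{prop:surgery}
Let $C$ be an $m$-dimensional Poincar\'e pair, let $0\le i<m$, and let $F$ be finitely generated free. Let $a\colon F[i]\to C$ be a chain map with $\eps a=0$, and let $c\colon C/\partial C\to F^*[m-i]$ be its Poincar\'e dual. Suppose that
\[c_*(\varphi)=0\in VQ^m(F^*[m-i]).\]
Then there is a cobordism $R$ from $C$ to a pair $C'$, such that $R$ is equivalent to the cone of $a$, and $C'\to R$ is the homotopy fibre of an extension $R\to F^*[m-i]$ of $c$. In particular $R/C\simeq F[i+1]$ and $R/C'\simeq F^*[m-i]$.
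\end{proposition}

The extra conditions of Definition~\ref{def:pair} are preserved. The new modules lie in non-negative degrees, $\eps$ extends over $R$, and \eqref{eq:wu} holds for $R$ since $H_0(C)\to H_0(R)$ is onto. By Lemma~\ref{lem:Q}(1), the obstruction $c_*(\varphi)$ always vanishes if $i=1$ and $m\geq3$. By the same lemma and \eqref{eq:wu}, it vanishes if $i=0$.

\begin{lemma}\label{lem:connect}
Let $U$ be a cobordism of dimension at least $4$ between $Y_0$ and $Y_1$, where $\eps\colon H_0(Y_j)\xrightarrow{\cong}\Z$ for $j=0,1$. Then $U\sim U'$, where $H_i(U',Y_j)=0$ for $i\le1$ and $j=0,1$.
\end{lemma}

\begin{proof}
The kernel of $\eps$ on $H_0(U)$ is isomorphic to $H_0(U,Y_0)$, so it is finitely generated. Kill it by surgery. Now $H_0(U,Y_j)=0$, so $H_1(U,Y_j)$ is finitely generated, being the lowest homology module of a finite free complex. It is a quotient of $H_1(U)$. Do surgery on finitely many classes in $H_1(U)$ which generate both relative modules. As $m-1\geq3$, the result has the same homology in degrees $0$ and $1$ as the trace.
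\end{proof}

\begin{lemma}\label{lem:coeff}
Let $C$ be a closed $k$-dimensional Poincar\'e complex over the trivial group, with $0\le k\le4$. If $k=0$, assume that the form on $H^0(C)$ has signature $\eps\cdot\eps$. Then $C$ is cobordant to the chain complex of a closed smooth $k$-manifold.
\end{lemma}

\begin{proof}
Let $k=0$. Add oriented points, at least one, so that the signature and $\eps\cdot\eps$ are both zero. Then $\eps$ is primitive and isotropic. The lattice $\eps^\perp/\eps$ is unimodular of signature zero, so it has a Lagrangian. Its preimage is a Lagrangian $L\subset H^0(C)$ containing $\eps$, and $C\to L^*[0]$ is a null-cobordism.

Let $k\geq1$. If $k=4$, add copies of $\pm\CP$ to make the signature zero. We show that $C$ bounds. Add a sphere, so that $\eps$ is onto. If $k\geq2$, kill the kernel of $\eps$ on $H_0$ by surgery. Choose $y\in H^k(C)$ with $\varphi_0(\eps,y)=1$. The map $(\eps,y)\colon C\to\Z[0]\oplus\Z[k]$ carries $\varphi$ to a Poincar\'e structure, so there is an orthogonal splitting
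\[C\simeq(\Z[0]\oplus\Z[k])\oplus C'\]
with $\eps=0$ on $C'$ \cite[Part~II,~\S2]{Ran}. The projection to $\Z[0]$ is a null-cobordism of the first summand.

If $k\geq2$, then $H_0(C')=0$, and by duality $C'$ may be taken in degrees $1,\dots,k-1$. It is then the skew-suspension of a $(k-2)$-dimensional skew-symmetric complex. By \cite[Part~I,~Propositions~4.5 and~7.2]{Ran}, $L^{k-2}(\Z,-1)\cong L^k(\Z)$, which is zero for $k=2,3$ and is detected by the signature for $k=4$. Suspending a null-cobordism gives one for $C'$ with $H_0=0$, on which \eqref{eq:wu} is vacuous.

If $k=1$, take $C'$ in degrees $0$ and $1$. The hyperquadratic group $\widehat Q^1(C')$ injects into $\widehat Q^1(C'_1[1])$, because $\widehat Q^1(C'_0[0])=0$. The latter group is detected by the diagonal of $\varphi_1$ modulo $2$, which vanishes by \eqref{eq:wu}. Hence $C'$ has a quadratic refinement. Since $L_1(\Z)=0$, it has a quadratic null-cobordism. This has zero Wu class, so we may give it the augmentation $\eps=0$.
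\end{proof}

\section{Local Poincar\'e Complexes}\label{sec:local}

A manifold over $BG$ is cut into pieces by the dual cells of $E_G$. In a local complex these pieces are replaced by Poincar\'e pairs over $\Z$.

\begin{definition}\label{def:local}
A \emph{labelling} of a pair $(C,\partial C)$ is a homogeneous $\Z$-basis of $C$, freely permuted by $G$ and containing a basis of $\partial C$, together with an equivariant function $s$ from this basis to the simplices of $E_G$. The boundary of a basis element $e$ must involve only basis elements whose labels contain $s(e)$. Let $C[\sigma]$ be the span of the basis elements whose labels contain $\sigma$. It is a complex of finite rank over $\Z$. Put
\[C^\partial[\sigma]=(\partial C)[\sigma]+\sum_{\tau\supsetneq\sigma}C[\tau].\]
Write $\varphi=\sum\sigma\otimes\varphi^\sigma$, summed over orbit representatives, and set $\varphi^{g\sigma}=g\varphi^\sigma$. A labelled $d$-dimensional Poincar\'e pair is \emph{local} if the following hold.
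\begin{description}
\item[(L1)] For $|\sigma|\le d$ we have $\varphi^\sigma\in\Sym(C[\sigma])$, and $(C[\sigma],C^\partial[\sigma],\eps,\varphi^\sigma)$ is a Poincar\'e pair of dimension $d-|\sigma|$ over the trivial group. For $|\sigma|>d$ we have $C[\sigma]=0$ and $\varphi^\sigma=0$.
\item[(L2)] For $|\sigma|=d$, the form on $H^0(C[\sigma])$ has signature $\eps\cdot\eps$.
\item[(L3)] The boundary $\partial C$ is local of dimension $d-1$, or is zero.\qed
\end{description}
\end{definition}

Condition (L2) is the analogue of Ranicki's $1/2$-connectivity \cite{Blue}. When we prescribe the boundary of a local pair, we prescribe its labelling too. Cylinders on local pairs, and unions of local pairs along local faces, are local piece by piece. If $C$ is local then so is $\rho_*C$. Indeed $E_G\to E_\G$ preserves first coordinates, so each piece of $\rho_*C$ is a direct sum of pieces of $C$.

\begin{lemma}[{compare \cite{RW,Blue}}]\label{lem:assemble}
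Suppose that labelled data $(C,\partial C,\eps,\varphi)$ satisfy all the conditions of Definitions~\ref{def:pair} and~\ref{def:local}, except possibly duality and \eqref{eq:wu} for $C$ itself. Then these also hold. The same is true over the trivial group with the link of a simplex in place of $E_G$.
\end{lemma}

\begin{proof}
Consider the subcomplex $\bigoplus_\sigma\sigma\otimes C[\sigma]$ of $P\otimes_\Z C$. It augments to $C$ by a chain equivalence, since for each basis element $e$ the simplex $s(e)$ is contractible. The duality map factors through it by $y\mapsto\sum_\sigma\sigma\otimes\varphi^\sigma_0(y)$. Filter cochains by the dimension of the labels in their support, and filter the target by $|\sigma|$. The map preserves these finite filtrations. On the quotients it is the sum of the duality maps of the pieces, so it is an equivalence. Finally \eqref{eq:wu} holds because the pieces over vertices generate $H_0(C)$.
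\end{proof}

Let $W$ be a PL $d$-manifold with a regular $G$-cover $\wt W$, not necessarily connected. A \emph{dissection} is an equivariant labelling of the open simplices of an ordered triangulation of $\wt W$ by simplices of $E_G$, with the following property. The union $W[\sigma]$ of the simplices whose labels contain $\sigma$ is a $(d-|\sigma|)$-manifold with boundary
\[(\partial W)[\sigma]\cup\bigcup_{\tau\supsetneq\sigma}W[\tau],\]
and the labelling restricts to a dissection of $\partial W$. Conversely, PL manifolds which fit together in this pattern, over $E_G$ or over a link, have a manifold as their union; see \cite[Chapter~II]{BRS} and \cite{Blue}.

A dissection of $\partial W$ extends to $W$. To see this, extend it over a collar as a product, and then attach handles one at a time, transversely to the existing pieces. Label the lifts of each new handle by the vertices $(j,g)$, for an unused $j$, and add this vertex to the labels along the attaching region.

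Orient the pieces so that $\sum\sigma\otimes[W[\sigma]]$ is a relative cycle lifting the fundamental class. Let $\varphi^\sigma$ be the image of $[W[\sigma]]$ under the natural higher diagonal of an ordered complex. This makes $C(W):=C_*(\wt W)$ a local pair, with the usual symmetric structure and intersection forms. Whenever we write $C(W)$, a dissection extending any already given on the boundary is understood.

\begin{proposition}\label{prop:localgeom}
Let $N$ be a local pair of dimension $d\le4$ with $\partial N=C(M)$, where $M$ is a dissected closed manifold, possibly empty. Then there are a dissected manifold $W$ with $\partial W=M$ and a local cobordism from $N$ to $C(W)$.
\end{proposition}

\begin{proof}
We construct the pieces $W[\sigma]$, and the pieces $Q[\sigma]$ of the cobordism, by downward induction on $|\sigma|$. We work on one simplex in each orbit and translate. Only the finitely many orbits with $N[\sigma]\neq0$ receive non-empty pieces.

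Put $k=d-|\sigma|$ and suppose that the pieces over all $\tau\supsetneq\sigma$ have been constructed. Then
\[B=M[\sigma]\cup\bigcup_{\tau\supsetneq\sigma}W[\tau]\]
is a closed $(k-1)$-manifold. By Lemma~\ref{lem:assemble} for the link of $\sigma$, and gluing,
\[Z=N[\sigma]\cup\bigcup_{\tau\supsetneq\sigma}Q[\tau]\]
is a $k$-dimensional Poincar\'e pair over the trivial group with boundary $C(B)$. If $k=0$ then $B$ is empty. If $k=1$ then $B$ has signature zero, since $C(B)$ bounds, and so $B$ bounds a 1-manifold. If $2\le k\le4$ then $B$ bounds because $\Omega^{SO}_{k-1}=0$.

Choose $W[\sigma]$ with boundary $B$. By Lemma~\ref{lem:coeff}, using (L2) when $k=0$, we may add closed components to $W[\sigma]$ so that $-Z\cup C(W[\sigma])$ bounds a Poincar\'e pair $Q[\sigma]$. Give the label $\sigma$ to the new simplices and basis elements. This completes the induction. The resulting $Q$ satisfies (L1) and (L3) by construction. Condition (L2) is vacuous, since $Q$ has no pieces over $(d+1)$-simplices. Lemma~\ref{lem:assemble} shows that $Q$ is Poincar\'e.
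\end{proof}

\begin{corollary}\label{cor:local}
For $d\le4$, the classes of closed local complexes form a direct summand of $\LL^d(G)$. It is isomorphic to $H_d(G)$ for $d\le3$ and to $\Z\oplus H_4(G)$ for $d=4$. A closed local complex of dimension at most $4$ which bounds a Poincar\'e pair also bounds a local pair.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:localgeom}, the local classes are the image of $\Omega_d^{SO}(BG)\to\LL^d(G)$. Applying $\eps\otimes\eps$ to the $s=0$ component of a visible structure gives a cycle in $P\otimes_{\Z G}\Z$. This defines a map $\LL^d(G)\to H_d(G)$ which recovers the fundamental class of a manifold. The fundamental class, together with the signature when $d=4$, identifies $\Omega^{SO}_d(BG)$ with the stated group. So the map from bordism is split injective. Hence a closed local complex which bounds is locally cobordant to a manifold which bounds over $G$.
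\end{proof}

\section{A Group of Chain Complexes}\label{sec:group}

As in \cite{Powell}, the coefficient group has to be tied to the first homology of the complex. The following formulation works in all orders.

\begin{definition}\label{def:consistent}
A Poincar\'e pair $C$ over a group $G$ with $G^{(n+1)}=1$ is \emph{consistent} if $\eps\colon H_0(C)\to\Z$ is an isomorphism and the map $H_1(C)\to H_1(C;\Z G_{[n]})$ is zero.
\qed\end{definition}

The first condition implies that the augmentation ideal, and hence $G$, is finitely generated.

\begin{lemma}\label{lem:consistent}
Let $W$ be a manifold with a $G$-cover, where $G^{(n+1)}=1$. Then $C(W)$ is consistent if and only if $W$ is connected and $\pi=\pi_1(W)\to G$ is onto with kernel $\pi^{(n+1)}$.
\end{lemma}

\begin{proof}
The condition on $H_0$ says that $W$ is connected and $\pi\to G$ is onto. The kernel $R$ contains $\pi^{(n+1)}$, and the condition on $H_1$ says that $R\subset[\pi^{(n)}R,\pi^{(n)}R]$. This holds if $R=\pi^{(n+1)}$. Conversely, if it holds and $R\subset\pi^{(k)}$ with $k\le n$, then $R\subset\pi^{(k+1)}$. Induction gives $R\subset\pi^{(n+1)}$.
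\end{proof}

We need some model complexes, which are fixed once and for all. Take a based torus $T^2$ with a meridian and a longitude, oriented as the boundary of a knot exterior, and choose a dissection of its universal cover. Commuting elements $t,l\in G$ then induce a closed local complex $\T(t,l)$ over $G$.

For $r\geq1$ let $S_r$ be the product of $S^1$ with a 2-sphere with $r$ open discs removed. Identify each boundary component with $-T^2$, with the $S^1$ factor as meridian and the boundary of the disc as longitude. Choose base paths so that
\[\pi_1(S_r)=\langle t\rangle\times\langle l_1,\dots,l_r\mid l_1\cdots l_r\rangle,\]
and extend the dissection over the universal cover of $S_r$. For knots $J_i$ in homology spheres we have
\begin{equation}\label{eq:sum}
M_{J_1\sharp\cdots\sharp J_r}=S_r\cup X_{J_1}\cup\dots\cup X_{J_r}.
\end{equation}

\begin{definition}\label{def:algknot}
An \emph{algebraic knot} of order $n+1$ is a tuple $\Y=(G,t,l,Y,N,D)$ as follows.
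\begin{enumerate}
\item $G$ is a group with $G^{(n+1)}=1$, and $t,l\in G$ commute.
\item $Y$ is a consistent 3-dimensional Poincar\'e pair over $G$ with boundary $\T(t,l)$. We have $H_*(Y;\Z)\cong H_*(S^1;\Z)$, the meridian generates $H_1(Y;\Z)$, and the longitude is zero there.
\item $(N,D)$ is a \emph{normal structure} on $Y$. This means that $N$ is a local pair with boundary $\T(t,l)$, and $D$ is a cobordism from $Y$ to $N$.\qed
\end{enumerate}
\end{definition}

A knot $J$ in a homology sphere gives an algebraic knot $\Y_J$. Take $G=\pi_1(X_J)_{[n+1]}$, let $t,l$ be the meridian and longitude, put $Y=N=C(X_J)$, and let $D$ be the cylinder. We shall see that the choice of dissection is immaterial.

\begin{definition}\label{def:algsolution}
Let $\Y_i=(G_i,t_i,l_i,Y_i,N_i,D_i)$, for $1\le i\le r$, be algebraic knots. Suppose given a group $\G$ with $\G^{(n+1)}=1$ and homomorphisms $\rho_i\colon G_i\to\G$, such that the $\rho_i(t_i)$ are all equal and $\rho_1(l_1)\cdots\rho_r(l_r)=1$. These determine a homomorphism $\pi_1(S_r)\to\G$ and a closed complex
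\[Z=C(S_r)\cup\rho_{1*}Y_1\cup\dots\cup\rho_{r*}Y_r\]
over $\G$. An \emph{algebraic $(h)$-solution} for $(\Y_1,\dots,\Y_r)$ consists of such data, together with a 4-dimensional Poincar\'e pair $V$ over $\G$ with $\partial V=Z$, subject to the following conditions.
\begin{description}
\item[(S1)] $V$ is consistent, and $H_1(Z;\Z)\to H_1(V;\Z)$ is an isomorphism.
\item[(S2)] If $h=n.5$, then $H_2(V;\Z)=0$. If $h=n$, there are $x_i,y_i\in H_2(V;\Z\G_{[n]})$ which map to a basis of $H_2(V;\Z)$, with $\lambda(x_i,x_j)=\lambda(y_i,y_j)=0$ and $\lambda(x_i,y_j)=\delta_{ij}$.
\item[(S3)] The pair $V\cup\bigcup_i\rho_{i*}D_i$, whose boundary is the local complex $C(S_r)\cup\bigcup_i\rho_{i*}N_i$, is cobordant to a local pair.
\end{description}
The \emph{algebraic concordance group} $\A_h$ is the abelian group generated by the isomorphism classes of algebraic knots of order $n+1$, with the relation $[\Y_1]+\dots+[\Y_r]=0$ whenever $(\Y_1,\dots,\Y_r)$ has an algebraic $(h)$-solution.
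\qed\end{definition}

For $h=n.5$, conditions (S1) and (S2) and duality show that $V$ has the integral homology of a circle. For $h=1.5$ they correspond to the two homological conditions in Powell's definition of algebraic concordance. Condition (S3) is new.

We next measure how much normal structures add. Call $(N,D)$ and $(N',D')$ \emph{equivalent} if $D'\sim D\cup\Lambda$ for some local cobordism $\Lambda$ from $N$ to $N'$. Condition (S3) depends only on the equivalence classes. Using Corollary~\ref{cor:local}, put
\[\Sg^3(G)=\LL^3(G)/H_3(G),\qquad\Sg^4(G)=\LL^4(G)/(\Z\oplus H_4(G)).\]

\begin{proposition}\label{prop:normal}
A pair $Y$ as in Definition~\ref{def:algknot}(2) has a normal structure if and only if an obstruction in $\Sg^3(G)$ vanishes. In that case $\Sg^4(G)$ acts freely and transitively on the equivalence classes of normal structures. Condition \textup{(S3)} is the vanishing of a single element of $\Sg^4(\G)$.
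\end{proposition}

\begin{proof}
Since $\T(t,l)$ bounds $Y$, it bounds a local pair $N_0$, by Corollary~\ref{cor:local}. The obstruction is the class of $Y\cup-N_0$. If $Y\sim N$ with $N$ local, this class is that of the local complex $N\cup-N_0$. Conversely, if it is the class of a closed local complex $L$, then $Y\sim N_0\oplus L$.

The group $\LL^4(G)$ acts by direct sum with $D$. Given two normal structures, $-N\cup N'$ bounds, so it bounds a local pair $\Lambda$. Then $D'$ and $D\cup\Lambda$ differ by a closed complex, so the action is transitive. A closed complex $\Sigma$ fixes $(N,D)$ exactly when the sum of $\Sigma$ and the cylinder on $N$ is cobordant to a local pair. This holds exactly when $\Sigma$ is cobordant to a closed local complex.

In (S3), the boundary is a local complex which bounds, so it bounds a local pair $L$. The required element is the class of $V\cup\bigcup\rho_{i*}D_i\cup-L$.
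\end{proof}

\section{Realising Algebraic Knots}\label{sec:realise}

The main step in returning to geometry is the following proposition. Given an algebraic cobordism with a manifold at one end, we make its 2-handles geometric and subtract them. In dimension three nothing is left, and in dimension four only 3-handles remain. Traces of surgeries are pinched along the boundary, in keeping with our convention for cobordisms.

\begin{proposition}\label{prop:subtract}
Let $d\in\{3,4\}$, and let $B$ be a PL $d$-manifold with a connected $G$-cover. Let $U$ be a cobordism from $C(B)$ to a Poincar\'e pair $Y$ with $\eps\colon H_0(Y)\xrightarrow{\cong}\Z$. Then there is a framed link in the interior of $B$, with components trivial in $G$, whose surgery trace $T$ and outcome $B'$ have the following property. There is a cobordism $U'$ from $C(B')$ to $Y$ with $U\sim C(T)\cup U'$, such that
\[U'/C(B')\simeq0\quad\text{if }d=3,\qquad U'/C(B')\simeq F'[3]\quad\text{if }d=4,\]
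where $F'$ is finitely generated free.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:connect} we may assume that $K=U/C(B)$ and $U/Y$ have no homology below degree $2$. By duality, $K$ has no cohomology above degree $d-1$, with any coefficients. As $K$ is a finite free complex, it is equivalent to a complex of finitely generated stably free modules in degrees $2,\dots,d-1$. If $d=4$, adding an elementary complex gives $K\simeq(F'\to F)$, with both modules free. If $d=3$, add to $U$ a hyperbolic form in degree $2$, which is null-cobordant, to arrange that $K\simeq F[2]$ with $F$ free. In both cases let $b\colon F[2]\to K$ be the inclusion.

The boundaries of the basis elements of $F$ are classes in $H_1(\wt B)$. Represent them by loops in $\wt B$ which project to a link in $B$, and choose framings. Let $T$ be the trace and $B'$ the outcome. Poincar\'e duality applied to $b$ and to the cores of the handles gives cocycles
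\[c_U\colon U/Y\to F^*[d-1],\qquad c_T\colon C(T)/C(B')\xrightarrow{\simeq}F^*[d-1].\]
Their restrictions to $C(B)/C(\partial B)$ are both dual to the link, so after changing $c_T$ by a coboundary they agree. They glue to a cocycle $c$ on
\[U_1=-C(T)\cup_{C(B)}U\]
which vanishes on $\partial U_1$. Let $a\colon F[2]\to U_1$ be dual to $c$. The obstruction to surgery on $a$ is
\[\theta(T)=\big[c_{U*}(\varphi_U)-c_{T*}(\varphi_T)\big]\in VQ^{d+1}(F^*[d-1]).\]

We claim that the framed link can be chosen so that $\theta(T)=0$. Let $T_1$ be the trace on a homotopic link, with any framing. The cores of the handles and the track of the homotopy form 2-spheres in the manifold $-T_1\cup_BT$. Represent their Poincar\'e duals by a cocycle extending $c_T$, and let $c_{T_1}$ be its restriction to $T_1$. The terms involving $U$ cancel in $\theta(T_1)-\theta(T)$, which is therefore the surgery obstruction of these spheres.

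If $d=3$, Lemma~\ref{lem:Q}(2) identifies this with their equivariant intersection matrix. Write $E_{ij}$ for the matrix units. Changing the $j$th framing by one contributes $\pm E_{jj}$. A crossing change between the $i$th and $j$th components, along an arc representing $g$, contributes $\pm(gE_{ij}+g^{-1}E_{ji})$. Here $i=j$ is allowed, both signs occur, and every $g$ occurs since $\wt B$ is connected. These matrices generate $VQ^4(F^*[2])$.

If $d=4$, Lemma~\ref{lem:Q}(1) identifies the $j$th coordinate with $Sq^2$ of the class dual to the $j$th sphere, that is, with $w_2$ of its normal bundle. Changing the framing of the $j$th circle changes exactly this coordinate. In both cases the claim follows.

Let $U'$ be the result of surgery on $a$. Then $U'\sim U_1$, and so $C(T)\cup U'\sim U$. By Proposition~\ref{prop:surgery}, $U'/C(B')$ is the cone of a lift of $a$ to the homotopy fibre of
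\[c\colon U_1/C(B')\to F^*[d-1].\]
This map is an equivalence on the subcomplex $C(T)/C(B')$. Its fibre therefore projects by an equivalence to $U_1/C(T)=K$. The image of $a$ in $K$ is dual to $c_U$, so it is $b$. Hence $U'/C(B')$ is equivalent to the cone of $b$, which is $0$ or $F'[3]$.
\end{proof}

\begin{definition}\label{def:realise}
A knot $J$ in a homology sphere \emph{realises} $\Y=(G,t,l,Y,N,D)$ if there are the following data.
\begin{enumerate}
\item An isomorphism $\pi_1(X_J)_{[n+1]}\cong G$ taking the meridian and longitude to $t$ and $l$.
\item A cobordism $H$ from $Y$ to $C(X_J)$ for which the inclusions of both ends are chain equivalences.
\item A local cobordism $\Lambda$ from $C(X_J)$ to $N$ with $D\sim H\cup\Lambda$.\qed
\end{enumerate}
\end{definition}

Taking cylinders shows that $J$ realises $\Y_J$.

\begin{theorem}\label{thm:realise}
Every algebraic knot is realised by a knot in a homology sphere.
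\end{theorem}

\begin{proof}
By Proposition~\ref{prop:localgeom}, $N$ is locally cobordant to $C(B)$ for a 3-manifold $B$ with boundary $T^2$. Since $G$ is finitely generated, finitely many 0-surgeries over $G$ make $\wt B$ connected, and their trace is a local cobordism. We obtain a local cobordism $\Lambda_0$ from $C(B)$ to $N$. Apply Proposition~\ref{prop:subtract} to $U=\Lambda_0\cup-D$, and put
\[H=-U',\qquad\Lambda=-C(T)\cup\Lambda_0.\]
Then $D\sim H\cup\Lambda$. The inclusion $C(B')\to H$ is an equivalence, and by duality so is $Y\to H$.

It follows that $B'$ is a homology circle with boundary $T^2$, in which the meridian generates $H_1$ and the longitude is null-homologous. Filling along the meridian gives a homology sphere containing a knot $J$ with $X_J=B'$. Finally $C(B')$ is consistent, so $G=\pi_1(X_J)_{[n+1]}$ by Lemma~\ref{lem:consistent}.
\end{proof}

By an \emph{algebraic $(h)$-solution for $M_J$} we mean a homomorphism $\pi_1(M_J)\to\G$, with $\G^{(n+1)}=1$, together with a pair $V$ over $\G$ with boundary $C(M_J)$ which satisfies (S1) and (S2) and is cobordant to a local pair.

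\begin{lemma}\label{lem:transfer}
Suppose that $J_i$ realises $\Y_i$, and let $J=J_1\sharp\cdots\sharp J_r$, with $M_J$ dissected as in \eqref{eq:sum}. Then $(\Y_1,\dots,\Y_r)$ has an algebraic $(h)$-solution if and only if $M_J$ does.
\end{lemma}

\begin{proof}
By \eqref{eq:sum} and van Kampen's theorem, the systems $(\rho_i)$ of Definition~\ref{def:algsolution} correspond to the homomorphisms $\pi_1(M_J)\to\G$. We suppress the $\rho_i$. Attaching the $H_i$, or the $-H_i$, converts pairs with boundary $Z$ into pairs with boundary $C(M_J)$ and back. This changes neither homology nor intersection forms, so it preserves (S1) and (S2). Moreover
\[V\cup\bigcup D_i\sim\Big(V\cup\bigcup H_i\Big)\cup\bigcup\Lambda_i.\]
The $\Lambda_i$ and $-\Lambda_i$ are local and are mutually inverse up to cobordism. So the left hand side is cobordant to a local pair if and only if $V\cup\bigcup H_i$ is.
\end{proof}

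\section{$(h)$-Solvable Knots are Algebraically $(h)$-Solvable}\label{sec:forward}

This direction follows Powell's proof of \cite[Theorem~5.1]{Powell}. We have only to keep track of locality and of the higher order consistency condition.

\begin{theorem}\label{thm:forward}
If $J$ is $(h)$-solvable, then $M_J$, with any dissection, has an algebraic $(h)$-solution.
\end{theorem}

\begin{proof}
Let $W$ be an $(h)$-solution and put $\G=\pi_1(W)_{[n+1]}$. If the Kirby-Siebenmann invariant of $W$ is non-zero, take the connected sum with the $E_8$ manifold. After further sums with $S^2\times S^2$ we obtain a smooth manifold $W'$ \cite[Section~8.6]{FQ}. Put $V_0=C(W')$. If an $E_8$ summand was introduced, add to $V_0$ the form $\Z\G\otimes(-E_8)$ in degree $2$, labelled by one orbit of vertices.

Then $V_0$ is local, and it satisfies (S1) by Lemma~\ref{lem:consistent}. Since $E_8\oplus-E_8$ is hyperbolic, $V_0$ has classes $x_i,y_i$ as in the definition of an $(h)$-solution. If $h=n$ we take $V=V_0$.

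Let $h=n.5$. The $x_i$ lie in $H_2(V_0)$ and $\lambda(x_i,x_j)=0$, so by Lemma~\ref{lem:Q}(2) we can do surgery on them. Let $V$ be the result and $R$ the trace. For any coefficient ring $A$ we have $H_j(R;A)=H_j(V_0;A)$ for $j\le1$, and an exact sequence
\[0\to H_2(V;A)\to H_2(V_0;A)/\langle x_i\rangle\xrightarrow{(\lambda(x_i,-))_i}A^k\to H_1(V;A)\to H_1(R;A)\to0.\]
Also $H_0(V)=H_0(R)$. The classes $y_i$ show that the map to $A^k$ is onto for $A=\Z\G_{[n]}$ and bijective for $A=\Z$. Hence $H_2(V;\Z)=0$, and $H_1(V;A)\cong H_1(R;A)$ for both rings. The composite $H_1(V)\to H_1(V;\Z\G_{[n]})\cong H_1(R;\Z\G_{[n]})$ factors through $H_1(R)=H_1(V_0)$, so it is zero. Thus $V$ satisfies (S1) and (S2), and it is cobordant to $V_0$.
\end{proof}

\section{Algebraically $(h)$-Solvable Knots are $(h)$-Solvable}\label{sec:backward}

This section proves the converse.

\begin{theorem}\label{thm:backward}
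If $M_J$ has an algebraic $(h)$-solution, then $J$ is $(h)$-solvable.
\end{theorem}

The idea is as follows. Proposition~\ref{prop:subtract} produces a 4-manifold whose chain complex is obtained from the algebraic solution by algebraic surgeries on circles. Each such surgery creates two classes in second homology. One of them lifts to the $\G$-cover, and consistency says precisely that its dual lifts to the $\G_{[n]}$-cover. So the manifold is a weak solution. We then make it spin by blowing up and blowing down.

\begin{lemma}\label{lem:circles}
Let $R$ be a 5-dimensional cobordism from $V$ to $V'$ over $\G$, where $V$ is consistent and $R/V\simeq F[2]$ with $F$ free of rank $g$. Then $V'$ is consistent, $H_1(V;\Z)\cong H_1(R;\Z)\cong H_1(V';\Z)$, and the following hold.
\begin{enumerate}
\item Every $x\in H_2(V;\Z\G_{[k]})$ has a \emph{companion} $x'\in H_2(V';\Z\G_{[k]})$, meaning a class with the same image in $R$. Companions satisfy $\lambda(x',y')=\lambda(x,y)$.
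\item There are $s_1,\dots,s_g\in H_2(V')$ and $e_1,\dots,e_g\in H_2(V';\Z\G_{[n]})$ with $\lambda(s_i,e_j)=\delta_{ij}$. The $s_i$ are orthogonal to each other and to all companions.
\item $H_2(V';\Z)$ is generated by the $s_j$, the $e_j$ and companions of generators of $H_2(V;\Z)$. Its rank is $b_2(V)+2g$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality $R/V'\simeq F^*[3]$. For $A=\Z\G_{[k]}$ we have $H_0(V)\cong H_0(R)\cong H_0(V')$, $H_1(V';A)\cong H_1(R;A)$, and exact sequences
\begin{gather*}
0\to H_2(V;A)\to H_2(R;A)\to A\otimes F\to H_1(V;A)\to H_1(R;A)\to0,\\
A\otimes F^*\to H_2(V';A)\to H_2(R;A)\to0.
\end{gather*}
For $k\le n$, the map $A\otimes F\to H_1(V;A)$ is zero by consistency, since it is the reduction of a map $F\to H_1(V)$. This gives the claim about $H_1(-;\Z)$. Since $H_1(V)\to H_1(R)$ is onto, $R$ is consistent, and therefore so is $V'$.

The second sequence provides companions. The kernel of $H_2(\partial R;A)\to H_2(R;A)$ is isotropic, and applying this to $x'-x$ and $y'-y$ proves (1). Let the $s_j$ be the images of the basis of $F^*$. They are companions of zero, so they have the stated orthogonality. Let $e_j\in H_2(V';\Z\G_{[n]})$ map to the $j$th basis element of $\Z\G_{[n]}\otimes F$. The intersection of $s_i$ with a class in $V'$ is, up to a fixed sign, the value of the $i$th basis element of $F^*$ on its image in $H_2(R,V)$. After fixing this sign we get (2). The $s_j$ are independent over $\Z$ because they have duals, so the two sequences give (3).
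\end{proof}

The proof uses only duality and exact sequences, so the lemma also applies to traces of surgeries on topological manifolds.

\begin{lemma}\label{lem:spin}
Let $W$ be a smooth weak $(h)$-solution for $J$, with classes $x_i,y_i$, and let $\G=\pi_1(W)_{[n+1]}$. Suppose that $c\in H_2(W;\Z\G)$ satisfies $\lambda(c,c)=0$ and $\lambda(c,x_i)=0$, and that its image in $H_2(W;\Z)$ is characteristic. Then $J$ is $(h)$-solvable.
\end{lemma}

\begin{proof}
Represent $c$ by a closed connected surface in the $\G$-cover whose projection to $W$ is a generic immersion. Since $\lambda(c,c)=0$, for each $g\neq1$ the double points carrying $g^{\pm1}$ have signed count zero. This includes elements of order two, whose coefficient in $\lambda(c,c)$ is twice the count. Add cusps to achieve the same for $g=1$. Now remove the double points in pairs, by tubing one sheet along an arc in the other. Each tube lifts to the cover. We obtain an embedded surface $\Sigma_c$ which represents $c$ and whose fundamental group maps trivially to $\G$.

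As $H_1(W;\Z)$ is torsion free, $\Sigma_c$ is dual to $w_2(W)$. Choose a spin structure on its complement which does not extend across $\Sigma_c$. We recall the associated quadratic form $q$ on $H_1(\Sigma_c;\Z/2)$ from \cite{FK}. A simple closed curve $a$ has $q(a)=0$ exactly when the spin structure extends over the complement of the surface after surgery of the pair along $a$. Such a surgery replaces $(S^1\times D^3,S^1\times D^1)$ by $(D^2\times S^2,D^2\times S^0)$. The form is additive under connected sum. For a Seifert surface capped by the core of a 2-handle it is the Seifert quadratic form modulo $2$.

Let $X$ be $\CP$ if $q$ has Arf invariant zero. Otherwise let $X$ be the trace of $+1$ surgery on a trefoil, capped off by a contractible topological manifold \cite[Corollary~9.3C]{FQ}. In either case $X$ is closed and simply connected with intersection form $\langle1\rangle$. Its generator $e$ is represented by a surface $\Sigma_e$, lying in the smooth part, with the same Arf invariant as $\Sigma_c$. Then
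\[\Sigma=\Sigma_c\,\sharp\,\Sigma_e\subset W_1=W\,\sharp\,X\]
is characteristic, has Arf invariant zero, and represents $\xi=c+e\in H_2(W_1;\Z\G)$. We have $\lambda(\xi,\xi)=1$ and $\lambda(\xi,x_i)=0$.

Let $g$ be the genus of $\Sigma$. Choose $g$ disjoint, homologically independent curves on $\Sigma$ on which the quadratic form vanishes, and do surgery of the pair along them. We obtain a manifold $W_2$ containing a sphere $\Sigma'$ with spin complement. The curves are trivial in $\G$, so Lemma~\ref{lem:circles} applies to the trace. The surfaces $\Sigma$ and $\Sigma'$ cobound a 3-manifold in the trace which lifts to the $\G$-cover. So $\xi'=[\Sigma']$ is a companion of $\xi$, and in particular $\Sigma'$ has square $1$.

Blow down $\Sigma'$, so that $W_2=W_3\,\sharp\,\CP$ with $W_3$ spin. The equivariant second homology of $W_3$ is the orthogonal complement of $\xi'$. The companions $x_i'$ and the classes $s_j$ lie in this complement. Project the $y_i'$ and $e_j$ into it, which does not alter their intersections with the $x_i'$ and $s_j$. Then subtract multiples of the $y_i'$ from the $e_j$ to make the $e_j$ orthogonal to the $x_i'$. The classes $(x_i',s_j)$ now span an isotropic submodule over $\Z\G_{[\lceil h\rceil]}$, and $(y_i',e_j)$ are their duals over $\Z\G_{[n]}$. Their integral Gram matrix is unimodular of size $b_2(W)+2g=b_2(W_3)$. The group $H_2(W_3;\Z)$ is free, since $H_1(W_3,M_J;\Z)=0$, so they form a basis. By Lemma~\ref{lem:consistent}, $\G=\pi_1(W_3)_{[n+1]}$. Thus $W_3$ is a spin weak $(h)$-solution.

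Rename its classes $x_i,y_i$. In a spin manifold $\lambda(y,y)$ has the form $\mu+\ol\mu$, so the matrix $(\lambda(y_i,y_j))$ equals $B+B^*$ for some $B$. Replacing $y_i$ by $y_i-\sum_jB_{ij}x_j$ makes this matrix zero, and $W_3$ is an $(h)$-solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:backward}]
Let $V$ be an algebraic $(h)$-solution over $\G$, with classes $x_i,y_i$ as in (S2). There are no such classes if $h=n.5$. Since $V$ is cobordant to a local pair, Proposition~\ref{prop:localgeom} gives a PL, hence smooth, 4-manifold $W$ over $\G$ with $\partial W=M_J$ and $C(W)\sim V$. After 0-surgeries its $\G$-cover is connected. Proposition~\ref{prop:subtract} then gives a manifold $W'$ and a cobordism $R$ between $V$ and $C(W')$, with $R/C(W')$ equivalent to a free module in degree $3$. By duality $R/V$ is equivalent to a free module in degree $2$.

Apply Lemma~\ref{lem:circles}. The complex $C(W')$ is consistent, so $\G=\pi_1(W')_{[n+1]}$, and $H_1(M_J;\Z)\cong H_1(W';\Z)$. Subtract multiples of the $y_i'$ from the $e_j$ to make the $e_j$ orthogonal to the $x_i'$. Then $(x_i',s_j)$ and $(y_i',e_j)$ generate $H_2(W';\Z)$ and have unimodular Gram matrix, so they make $W'$ a weak $(h)$-solution. Put
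\[c=\sum_j(e_j\cdot e_j)\,s_j\in H_2(W';\Z\G),\]
where $e_j\cdot e_j$ is the integral self-intersection number. This class is isotropic, and it is orthogonal to the $x_i'$, $y_i'$ and $s_j$. All of these have square zero, and $c\cdot e_j=e_j\cdot e_j$, so $c$ is characteristic. Lemma~\ref{lem:spin} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integral}]
Every $(n.5)$-solution is a weak one. Conversely, let $W$ be a weak $(n.5)$-solution. If its Kirby-Siebenmann invariant is non-zero, take the connected sum with $*\CP\,\sharp\,\ol{\CP}$, where $*\CP$ is the Chern manifold. The form $\langle1\rangle\oplus\langle-1\rangle$ has an isotropic vector with a dual, so the result is still a weak solution. After sums with $S^2\times S^2$ it is smooth \cite[Section~8.6]{FQ}. Now apply Lemma~\ref{lem:spin} with $c=\sum_i(y_i\cdot y_i)x_i$.
\end{proof}

\section{Computing the Filtration Quotients}\label{sec:proof}

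Lemma~\ref{lem:transfer} and Theorems~\ref{thm:forward} and~\ref{thm:backward} combine to give the following.

\begin{theorem}\label{thm:iff}
Suppose that $J_i$ realises $\Y_i$ for $1\le i\le r$. Then $(\Y_1,\dots,\Y_r)$ has an algebraic $(h)$-solution if and only if $J_1\sharp\cdots\sharp J_r$ is $(h)$-solvable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given an algebraic knot $\Y$, choose a knot $J$ which realises it, by Theorem~\ref{thm:realise}. Since $J\,\sharp\,{-J}$ is $(h)$-solvable, Theorem~\ref{thm:iff} shows that $(\Y,\Y_{-J})$ has an algebraic $(h)$-solution. If $J'$ also realises $\Y$, the other direction of Theorem~\ref{thm:iff} shows that $J'\,\sharp\,{-J}$ is $(h)$-solvable. Therefore
\[\Psi(\Y):=[J]\in\widehat\C/\widehat\F_{(h)}\]
is well defined. By Theorem~\ref{thm:iff} it respects the defining relations, so it induces a homomorphism $\Psi\colon\A_h\to\widehat\C/\widehat\F_{(h)}$. This is onto, since $\Psi(\Y_J)=[J]$.

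We have just seen that $-[\Y]=[\Y_{-J}]$. So every element of $\A_h$ can be written as $[\Y_1]+\dots+[\Y_r]$ with $r\geq1$. If such an element lies in the kernel of $\Psi$, then Theorem~\ref{thm:iff} says that its vanishing is one of the defining relations. Hence $\Psi$ is an isomorphism, with inverse $[J]\mapsto[\Y_J]$. Composing this inverse with the isomorphism of Theorem~\ref{thm:davis} proves (1).

By (1), every element of $\A_h$ is $[\Y_K]$ for a knot $K\subset S^3$. The criterion for vanishing is Theorem~\ref{thm:iff} with $r=1$. This proves (2).

For (3), let $J$ realise an algebraic knot $\Y$ of order $\lfloor h'\rfloor+1$, and induce all the data along $G\to G_{[n+1]}$. The induced pair $Y$ is chain equivalent to $C(X_J)$, so it is consistent by Lemma~\ref{lem:consistent}. The induced data therefore form an algebraic knot of order $n+1$, and the induced cobordisms $H$ and $\Lambda$ show that $J$ realises it.
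\end{proof}

\begin{remark}
Powell's algebraic extraction of Von Neumann $\rho$-invariants extends to all orders, and to coefficient groups with torsion. Let $J$ realise $\Y$, and let $\rho\colon G\to\G$ be any homomorphism with $\rho(l)=1$. Enlarge $\G$ so that the class of $C(S_1)\cup\rho_*N$ in $H_3(\G)$ vanishes. By Corollary~\ref{cor:local}, this complex bounds a local pair $L$. Put $V=L\cup-\rho_*D$. By Proposition~\ref{prop:localgeom}, $V\cup\rho_*H$ is cobordant to the chain complex of a 4-manifold with boundary $M_J$. The ordinary and $L^{(2)}$-signatures are invariant under cobordism relative to the boundary, and attaching $H$ does not change them. So $\sigma^{(2)}(V)-\sigma(V)$, which is defined from $\Y$ by algebra alone, is the Cheeger-Gromov invariant of $M_J$ associated with $\rho$.
\end{remark}

\end{document}
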